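\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp uniqueness for 2d DKG]{The sharp threshold for unconditional
uniqueness in the charge class for the Dirac-Klein-Gordon equations in two
space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

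\begin{document}

\begin{abstract}
S.~Selberg and A.~Tesfahun showed that the 2d Dirac-Klein-Gordon equations
have at most one solution in $C([0,T];L^2\times H^r\times H^{r-1})$ when
$r=1/2$. We find the optimal exponent: for $r\ge0$, uniqueness in this space
holds if and only if $r\ge1/4$. For scalar data in $H^{1/4}\times H^{-3/4}$,
uniqueness holds among all weak solutions of bounded charge. For $r<1/4$ we
construct solutions whose spinor vanishes initially but not at later times.
The spinor can be taken continuous in $H^s$ whenever $r+2s<1/4$, and imposing
conservation of charge does not restore uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Dirac-Klein-Gordon system (DKG)
on $\R^{1+2}$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
 -i(\partial_t+\alpha\cdot\nabla)\psi&=(\phi-M)\beta\psi,\\
 (\partial_t^2-\Delta+m^2)\phi&=\ip{\beta\psi}{\psi},
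\end{aligned}
\right.
\end{equation}
\begin{equation}\label{Data}
 (\psi,\phi,\partial_t\phi)\vert_{t=0}=(\psi_0,\phi_0,\phi_1)
 \in H^s\times H^r\times H^{r-1}.
\end{equation}
The spinor $\psi$ takes values in $\C^2$, the field $\phi$ is real, the masses
$M,m\ge0$ are arbitrary, $\ip{u}{v}=v^\dagger u$, and
$$
 \alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
We take $s,r\ge0$, so that both quadratic terms are integrable functions when
\begin{equation}\label{Class}
 (\psi,\phi,\partial_t\phi)\in C([0,T];H^s\times H^r\times H^{r-1}).
\end{equation}
\emph{Unconditional uniqueness} at $(s,r)$ means that distributional solutions
in this class are determined by their data.

After the work of N.~Bournaveas \cite{B}, local well-posedness was proved by
P.~D'Ancona, D.~Foschi and S.~Selberg \cite{DFS2} in a region which meets the
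line $s=0$ in the interval $1/4<r<3/4$. They also showed that their bilinear
estimate for the Dirac equation fails if $r<1/4$. A.~Gr\"unrock and H.~Pecher
\cite{GP} obtained global solutions for $s\ge0$, $r=s+1/2$. The uniqueness
statements in \cite{DFS2,GP} refer to spaces of Bourgain type.

Unconditional uniqueness was proved by Pecher \cite{P} for $s=0$, $r>3/5$ and
for $s>1/30$, $r=s+1/2$, among other pairs. S.~Selberg and A.~Tesfahun
\cite{ST} then reached $(s,r)=(0,1/2)$, which to our knowledge has remained
the best result in the charge class $s=0$. We lower $r$ to $1/4$, and we
require only that the charge of the solution be bounded.

\begin{theorem}\label{Thm1}
Let $(\psi_0,\phi_0,\phi_1)\in L^2\times H^{1/4}\times H^{-3/4}$ and $T>0$.
Then \eqref{DKG}, \eqref{Data} has at most one solution with
$\psi\in L^\infty(0,T;L^2)$. In particular, unconditional uniqueness holds for
all $s\ge0$ and $r\ge1/4$.
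\end{theorem}

No hypothesis on $\phi$ is needed here. It is given by Duhamel's formula, and
it belongs to $C([0,T];L^2)$ by subsection \ref{FirstPhi}, so $\phi\beta\psi$
is defined. Our second result shows that the exponent $1/4$ cannot be lowered.

\begin{theorem}\label{Thm2}
Let $s,r\ge0$ satisfy $r+2s<1/4$, and let $T>0$.
\begin{enumerate}
\item For a dense set of real pairs $(\phi_0,\phi_1)\in H^r\times H^{r-1}$ the
following holds. For every real $f\in C_c^\infty(0,T)$ there is a solution of
\eqref{DKG} in the class \eqref{Class} with data $(0,\phi_0,\phi_1)$ and
$$\norm{\psi(t)}_{L^2}^2=\int_0^tf(t')^2\,dt'.$$
\item There are data admitting infinitely many solutions in the class
\eqref{Class}, all of which have constant charge $\norm{\psi(t)}_{L^2}^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $r\ge0$. Uniqueness holds in $C([0,T];L^2\times H^r\times H^{r-1})$ if and
only if $r\ge1/4$.
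\end{corollary}

For $s>0$ the threshold in $r$ is strictly less than $1/4$ (Remark \ref{Rem}),
and we do not determine its exact value.

The proof of Theorem \ref{Thm1} uses the null structure found in
\cite{DFS1,DFS2} and a variant of a bilinear estimate of Selberg \cite{S}. As
in Zhou \cite{Z} and in \cite{P,ST}, we first extract space-time regularity
from the equations. We then prove the charge identity for the difference of
two solutions by showing that the flux to high frequencies vanishes, in the
spirit of Constantin, E and Titi \cite{CET}. The key is to order frequencies
by the product of their size and their distance to the light cone. The null
form is almost diagonal for this ordering. At $r=1/4$ it loses the square root
of a logarithm, but this loss disappears along a sequence of scales.

For Theorem \ref{Thm2} we use Majorana spinors, for which
$\ip{\beta\psi}{\psi}=0$. This reduction goes back to Chadam and Glassey
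\cite{CG}; see also \cite{CH}. A mass term which changes sign across a curve
traps a Dirac mode near that curve \cite{JR,BBD}. We construct a free
Klein-Gordon wave for which the width of this mode tends to zero at a light
ray, and the ray then acts as a source of charge.

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$.
Constants may depend on $M,m,T$. The space-time Fourier transform is
$\widetilde u=\mathcal Fu$. The norm and inner product of $L^2(\R^{1+2})$ are
$\norm{\cdot}$ and $(\cdot,\cdot)$. In sections \ref{Sec2} and \ref{Sec3} we fix
$$\sigma=10^{-2},\qquad \eta=10^{-3},\qquad 0<\eps\le10^{-4}.$$

\section{Null structure and bilinear estimates}\label{Sec2}

Let $\D=-i(\partial_t+\alpha\cdot\nabla)$, with Hermitian symbol
$\tau+\xi\cdot\alpha$. For $k=(\tau,\xi)$ put
$$
 n=1+|\tau|+|\xi|,\qquad \ell=1+\bigl||\tau|-|\xi|\bigr|,\qquad
 \omega=\omega(k)=-\sgn(\tau)\frac{\xi}{|\xi|}.
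$$
In terms of the orthogonal projections
$P(\omega)=\frac12(I+\omega\cdot\alpha)$,
$$W:=I+|\tau+\xi\cdot\alpha|=\ell P(\omega)+nP(-\omega).$$
Since $\beta P(\omega)=P(-\omega)\beta$ and $P(\omega)P(-\omega)=0$, we have
the null form bound of \cite{DFS1},
\begin{equation}\label{Null}
 |P(\omega')\beta P(\omega)|\lesssim|\omega-\omega'|.
\end{equation}

We use the norms
$$
 \norm{u}_{X^\gamma}=\norm{(n\ell)^\gamma W^{1/2}\widetilde u},\quad
 \norm{F}_{Z^\gamma}=\norm{(n\ell)^\gamma W^{-1/2}\widetilde F},\quad
 \norm{\phi}_{Y^r}=\norm{n^r\ell^{3/5}\widetilde\phi},
$$
and set $X=X^0$, $Z=Z^0$. The spaces $X^{-\gamma}$ and $Z^\gamma$ are dual,
and $Y^0\subset C(\R;L^2)$. Shifting $\tau$ by $\lambda$ changes $n$, $\ell$
and $W$ by a factor of at most $1+|\lambda|$. Hence multiplication by a
Schwartz function of $t$ is bounded in every norm built from powers of these
weights.

For dyadic $1\le L\le N$ let $A_{N,L}=\{N\le n<2N,\ L\le\ell<2L\}$, and let
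$\phi_{N,L}$ be the part of $\phi$ with frequencies in this set. A spinor $u$
is the orthogonal sum of \emph{blocks} of two kinds. A block of the first kind
has Fourier transform $1_{A_{N,L}}P(\omega)\widetilde u$ and \emph{weight}
$K=L$. A block of the second kind has Fourier transform
$1_{A_{N,L}}P(-\omega)\widetilde u$ and weight $K=N$. On a block,
$\norm{\cdot}_X\approx K^{1/2}\norm{\cdot}$.

We call $\Lambda=NL$ the \emph{level} of the block, and write $u_{(i)}$ for
the sum of the blocks of level $2^i$. There are at most $2(i+1)$ of them, and
each weight occurs at most twice.

Consider frequencies $k_j\in A_{N_j,L_j}$ with $k_0+k_1+k_2=0$. The two
largest $N_j$ are then comparable. Subscripts $\min$ and $\max$ refer to all
three indices, unless two are specified, as in $N^{ij}_{\max}=\max(N_i,N_j)$.
Let $(i,j,l)$ be a permutation of $(0,1,2)$, and let $\theta_{ij}$ be the angle
between $\omega(k_i)$ and $\omega(k_j)$. Expanding the squares gives
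\begin{equation}\label{Res}
 \bigl|\tau_l^2-|\xi_l|^2\bigr|
 =2|\xi_i||\xi_j|(1-\cos\theta_{ij})+O(N^{ij}_{\max}L^{ij}_{\max}).
\end{equation}
It follows that
\begin{equation}\label{Angle}
 \theta_{12}\lesssim\Theta:=(L_{\max}/N^{12}_{\min})^{1/2}.
\end{equation}
Indeed, this is trivial if $\Theta\gtrsim1$. Otherwise $|\xi_1|\approx N_1$
and $|\xi_2|\approx N_2$, and we apply \eqref{Res}.

Without the term $\Lambda_l$, the next lemma is contained in
\cite[Theorem 2.1]{S}. We follow the method of that paper.

\begin{lemma}\label{Scalar}
Let $f_0,f_1,f_2\ge0$ be supported in $A_{N_0,L_0}$, $A_{N_1,L_1}$,
$A_{N_2,L_2}$. For every permutation $(i,j,l)$,
$$
 \int_{k_0+k_1+k_2=0}f_0f_1f_2\lesssim
 \Bigl(\frac{N_{\min}L_iL_j}{\vartheta}\Bigr)^{1/2}
 \norm{f_0}\norm{f_1}\norm{f_2},
 \qquad
 \vartheta^2=\frac{\Lambda_l+N^{ij}_{\max}L^{ij}_{\max}}{N_iN_j}.
$$
\end{lemma}

\begin{proof}
We may fix the signs $\pm_i,\pm_j$ of $\tau_i,\tau_j$. By Cauchy-Schwarz, it
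suffices to show that for fixed $k_l$ the set $E$ of contributing $k_i$ has
measure $O(N_{\min}L_iL_j/\vartheta)$.

We may assume that on $E$ each of $\xi_i,\xi_j$ lies in a disc of radius
$O(N_{\min})$. This is automatic unless $N_l=N_{\min}$. In that case we divide
the supports of $f_i,f_j$ according to squares of side $N_l$ in $\xi$. Each
square interacts with $O(1)$ others, so the pieces sum by Cauchy-Schwarz. Note
also that for fixed $\xi_i$, the variable $\tau_i$ lies in a set of measure
$O(L^{ij}_{\min})$.

Let $c>0$ be small, and consider first the region $\theta_{ij}\ge c\vartheta$.
On $E$ we have
$$
 g(\xi_i):=\pm_i|\xi_i|\pm_j|\xi_i+\xi_l|=-\tau_l+O(L^{ij}_{\max}),
 \qquad |\nabla g|=|\omega(k_i)-\omega(k_j)|\gtrsim\vartheta.
$$
The regular level sets of $g$ are convex curves, so their length inside the
disc is $O(N_{\min})$. The coarea formula gives the required bound.

By \eqref{Res}, the region $\theta_{ij}<c\vartheta$ is empty unless
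$\Lambda_l\lesssim N^{ij}_{\max}L^{ij}_{\max}$. (This inequality is automatic
if $L_l=1$, and otherwise the left side of \eqref{Res} is comparable to
$\Lambda_l$.) We may thus assume
$\vartheta^2\approx L^{ij}_{\max}/N^{ij}_{\min}$. By the same orthogonality
argument we may restrict $\omega(k_i)$ and $\omega(k_j)$ to arcs of length
$\vartheta$. The one of $\xi_i,\xi_j$ with the smaller $N$ then lies in a set
of area $O(N_{\min}N^{ij}_{\min}\vartheta)$. Hence
$|E|\lesssim L^{ij}_{\min}N_{\min}N^{ij}_{\min}\vartheta
\approx N_{\min}L_iL_j/\vartheta$.
\end{proof}

The main estimate shows that the null form couples different levels only
weakly.

\begin{lemma}\label{Dyadic}
Let $\phi=\phi_{N_0,L_0}$, and let $u_j$, $j=1,2$, be blocks with parameters
$N_j,L_j,K_j$. Then
$$
 |(\phi\beta u_1,u_2)|\lesssim N_0^{1/4}L_0^{1/2}
 \Bigl(\frac{N_0}{N^{12}_{\max}}\cdot
 \frac{\Lambda^{12}_{\min}}{\Lambda^{12}_{\max}}\cdot
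 \frac1{K^{12}_{\min}}\Bigr)^{1/4}
 \norm{\phi}\norm{u_1}_X\norm{u_2}_X.
$$
\end{lemma}

\begin{proof}
By symmetry let $N_2\le N_1$. Then $N_1\approx N_{\max}$ and
$N_0N_2\approx N_{\min}N_1$. Suppose first that both blocks are of the first
kind. The functions $n,\ell,\omega$ are even in $k$. Thus \eqref{Null},
\eqref{Angle} and Lemma \ref{Scalar} give, for each $l$,
$$
 |(\phi\beta u_1,u_2)|\lesssim
 \Gamma_l^{1/4}L_0^{1/2}\norm{\phi}\norm{u_1}_X\norm{u_2}_X,
$$
where
$$
 \Gamma_l=\Bigl(\frac{L_{\max}N_{\min}}{L_lN_2}\Bigr)^2
 \frac{N_iN_j}{\Lambda_l+N^{ij}_{\max}L^{ij}_{\max}}.
$$
We must show that $\min_l\Gamma_l\lesssim\Gamma$, where
$$
 \Gamma:=\frac{N_0^2\Lambda^{12}_{\min}}{N_1\Lambda^{12}_{\max}L^{12}_{\min}}
 \ge\frac{N_0^2N_2}{N_1^2L^{12}_{\max}}
 \approx\frac{N_{\min}^2}{N_2L^{12}_{\max}}.
$$
Choose $l$ with $L_l=L_{\max}$. There are three cases.
\begin{itemize}
\item If $N_l\approx N_{\max}$, then $N_iN_j\approx N_{\min}N_{\max}$, so
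$\Gamma_l\lesssim N_{\min}^3/(N_2^2L_{\max})\lesssim\Gamma$.
\item If $l=0$ and $N_0\ll N_1\approx N_2$, then
$\Gamma_0\lesssim N_0^2/(N_2L^{12}_{\max})\lesssim\Gamma$.
\item If $l=2$ and $N_2\ll N_0\approx N_1$, then
$\Gamma_2\lesssim N_1^2/\Lambda_2$ and $\Gamma_1\lesssim\Lambda_2/L_1^2$. The
first bound is comparable to $\Gamma$ when $\Lambda_1\le\Lambda_2$, and the
second when $\Lambda_1>\Lambda_2$.
\end{itemize}

If a block is of the second kind, we omit \eqref{Null}. This multiplies the
bound just obtained by
$$
 \varrho=\Theta^{-1}\Bigl(\frac{L_1L_2}{K_1K_2}\Bigr)^{1/2}.
$$
If only $u_j$ is of the second kind, then $\varrho^2\le L_j/L_{\max}$. If both
are, then $\varrho^2\le L^{12}_{\min}/N_1$. In either case
$\varrho^2\le L^{12}_{\min}/K^{12}_{\min}\le1$, so $L^{12}_{\min}$ can be
replaced by $K^{12}_{\min}$ in $\Gamma$.
\end{proof}

We sum this estimate in two ways. In each pairing $(\phi\beta u,v)$ that we
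decompose, all three factors are in $L^2$ and one has bounded Fourier support,
so the decomposition converges.

\begin{lemma}\label{Sub}
For $u,v\in L^2\cap X^{-\sigma}$ and $\phi\in Y^{1/3}$,
\begin{align}
 \norm{\phi\beta u}_{Z^\sigma}
 &\lesssim\norm{\phi}_{Y^{1/3}}\norm{u}_{X^{-\sigma}},\label{B1}\\
 \norm{n^{-1/3}\ell^{-3/5}\mathcal F\ip{\beta u}{v}}
 &\lesssim\norm{u}_{X^{-\sigma}}\norm{v}_{X^{-\sigma}}.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be blocks with $N^{12}_{\max}=N$. Summing Lemma \ref{Dyadic}
over $N_0\lesssim N$ and $L_0$, and using $\Lambda_1\Lambda_2\le N^4$, we get
$$
 |(\phi\beta u_1,u_2)|\lesssim N^{4\sigma-1/12}
 \norm{\phi}_{Y^{1/3}}\norm{u_1}_{X^{-\sigma}}\norm{u_2}_{X^{-\sigma}}.
$$
There are $O(\log^3(2N))$ such pairs, and $4\sigma<1/12$. We can therefore sum
over all pairs, and both estimates follow by duality.
\end{proof}

For $\phi\in Y^{1/4-\eps}$ we introduce a frequency envelope in the sense of
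Tao \cite{T}:
$$
 e_j=2^{j/4}\sum_LL^{1/2}\norm{\phi_{2^j,L}},\qquad
 c_i=1+\sup_{j\ge0}2^{-\eta|i-j|}(1+j)^{1/2}e_j.
$$
Since $e_j\lesssim2^{\eps j}\norm{\phi}_{Y^{1/4-\eps}}$, we have
\begin{equation}\label{Env}
 c_i\le C_\phi2^{2\eps i},\qquad c_j\le2^{\eta|i-j|}c_i.
\end{equation}
If $\phi\in Y^{1/4}$, then
$\sum_i(c_i-1)^2/(1+i)\lesssim\sum_je_j^2<\infty$. As the harmonic series
diverges,
\begin{equation}\label{Liminf}
 \phi\in Y^{1/4}\quad\Longrightarrow\quad\liminf_{i\to\infty}c_i=1.
\end{equation}

\begin{lemma}\label{Level}
Let $u=u_{(j)}$ and $v=v_{(i)}$ consist of blocks of weight at least
$K_*\ge1$. Then, with an absolute constant,
$$
 |(\phi\beta u,v)|\lesssim
 c_i\,2^{-0.24|i-j|}K_*^{-1/5}\norm{u}_X\norm{v}_X.
$$
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be blocks of $u,v$, and put $K=K^{12}_{\min}$. Then
$$2^{\min(i,j)}/K\le N^{12}_{\max}\le2^{\max(i,j)}.$$
Moreover $e_l\lesssim c_i(1+i)^{-1/2}2^{2\eta|i-l|}$ for all $l$. Summing
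Lemma \ref{Dyadic} over $N_0\lesssim N^{12}_{\max}$ and $L_0$ therefore gives
$$
 |(\phi\beta u_1,u_2)|\lesssim
 \frac{c_i}{(1+i)^{1/2}}\bigl(2^{|i-j|}K\bigr)^{-1/4+2\eta}
 \norm{u_1}_X\norm{u_2}_X.
$$
The sum of $K^{-1/2+4\eta}$ over all pairs of blocks is
$O((1+i+j)K_*^{-1/2+4\eta})$. We conclude by Cauchy-Schwarz, since
$1+i+j\lesssim(1+i)2^{\eta|i-j|}$.
\end{proof}

\section{Proof of uniqueness}\label{Sec3}

Let $(\psi,\phi)$ be a solution as in Theorem \ref{Thm1}. For
$0<\lambda\le T$ we write $\psi^\lambda=1_{(0,\lambda)}(t)\psi$, and similarly
for other functions. Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ near
$[0,T]$. For $\rho$ supported in $0\le t\le T$ put
$$
 \G\rho(t)=\chi(t)\int_0^t
 \frac{\sin\bigl((t-t')\sqrt{m^2-\Delta}\bigr)}{\sqrt{m^2-\Delta}}
 \rho(t')\,dt'.
$$
We extend $\phi$ to all times by
$$
 \phi=\chi\phi^{\mathrm h}+\Phi,\qquad \Phi=\G\ip{\beta\psi^T}{\psi^T},
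$$
where $\phi^{\mathrm h}$ is the free wave with data $(\phi_0,\phi_1)$. Note
that $\chi\phi^{\mathrm h}\in Y^{1/4}$.

\subsection{First estimate for $\Phi$}\label{FirstPhi}
Conjugating the retarded Klein-Gordon propagator by $e^{-t}$ gives the Fourier
multiplier $((1+i\tau)^2+|\xi|^2+m^2)^{-1}$, which is $O((n\ell)^{-1})$. Since
$\chi e^{\pm t}$ are Schwartz functions, for all $a,b\in\R$ we have
\begin{equation}\label{KG}
 \norm{n^a\ell^b\mathcal F\G\rho}\lesssim
 \norm{n^{a-1}\ell^{b-1}\widetilde\rho}.
\end{equation}

If $\mathcal K$ is a Schwartz function with
$\widetilde{\mathcal K}\ge1_{A_{N,L}}$, then
$$
 \norm{\rho_{N,L}}^2\le(\mathcal K*\rho,\rho)\le
 \norm{\mathcal K}_{L^1_tL^\infty_x}\norm{\rho}_{L^2_tL^1_x}^2.
$$
We can choose $\mathcal K$ with
$\norm{\mathcal K}_{L^1_tL^\infty_x}\lesssim N^{3/2}L^{1/2}$. For $L\approx N$,
take $\widetilde{\mathcal K}$ to be a bump function at scale $N$. For
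$L\ll N$, take
$\widetilde{\mathcal K}=\sum_\pm g_1(|\xi|/N)g_2((\tau\pm|\xi|)/L)$ with bump
functions $g_1\in C_c^\infty(0,\infty)$ and $g_2\in C_c^\infty(\R)$. The
dispersive estimate for the wave equation then gives
$|\mathcal K|\lesssim N^2(N|t|)^{-1/2}L(1+L|t|)^{-2}$.

Together with \eqref{KG} this proves
\begin{equation}\label{Phi1}
 \norm{\G\rho}_{Y^a}\lesssim\norm{\rho}_{L^2_tL^1_x}\qquad\text{for }a<1/4.
\end{equation}
Hence $\phi\in Y^{1/4-\eps}\subset C(\R;L^2)$. The Dirac equation now shows
that $\psi$ is Lipschitz in time with values in $H^{-2}$. In particular it is
weakly continuous in $L^2$, and
$\norm{\psi(t)}_{L^2}\le\norm{\psi}_{L^\infty_tL^2_x}$ for every $t$.

\subsection{Estimates for the linear Dirac equation}

\begin{proposition}\label{Lin}
Let $\phi\in Y^{1/4-\eps}$, $u\in L^2(\R^{1+2})$ and $F\in Z^{-\sigma/2}$
satisfy $\D u=\phi\beta u+F$.
\begin{enumerate}
\item We have
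$\norm{u}_{X^{-\sigma}}\le C_\phi(\norm{u}+\norm{F}_{Z^{-\sigma/2}})$.
\item If $\phi\in Y^{1/4}$ is real and $F=F_1+F_2$ with $F_1\in L^2$ and
$F_2\in Z^\sigma$, then $\im(F_1,u)+\im(F_2,u)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put
$$
 x_i=\norm{u_{(i)}}_X,\qquad a_i=\norm{u_{(i)}}+\norm{F_{(i)}}_Z,\qquad
 a_i^*=\sup_j2^{-|i-j|/5}a_j.
$$
If $\Pi$ is the projection onto a finite collection of blocks, the definition
of $W$ gives
\begin{equation}\label{Ell}
 \norm{\Pi u}_X\lesssim\norm{\Pi u}+\norm{\Pi F}_Z+\norm{\Pi(\phi\beta u)}_Z.
\end{equation}

\emph{Step 1: a rough bound.} In this step constants may depend on
$\phi,u,F$. For $(i,j)=(0,2)$, the constant in Lemma \ref{Scalar} is at most
$(N^{02}_{\min})^{3/4}L_0^{1/2}L_2^{1/4}$. For given $N_0,N_2$, only
$O(\log^2(N_0+N_2))$ pairs $(N_1,L_1)$ contribute. By duality,
$$
 \norm{(\phi\beta u)_{N,L}}\lesssim
 L^{1/4}\sum_{N_0}\frac{\min(N_0,N)^{3/4}}{N_0^{1/4-\eps}}\log^2(N_0+N)
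 \lesssim N^{1/2+2\eps}L^{1/4}.
$$
By \eqref{Ell}, a block of $u$ of the second kind has $X$ norm
$O(\Lambda^{\sigma/2}+N^{2\eps}L^{1/4})$. Using also $u\in L^2$, a block of
the first kind has $X$ norm
$$
 O\bigl(\Lambda^{\sigma/2}+\min(L^{1/2},N^{1/2+2\eps}L^{-1/4})\bigr).
$$
Both bounds are $O(\Lambda^{1/5+2\eps})$. For the first use
$L\le\Lambda^{1/2}$, and for the second take the geometric mean with exponents
$3/5$ and $2/5$. Thus
\begin{equation}\label{Rough}
 x_i\lesssim2^{0.21i}.
\end{equation}

\emph{Step 2: improvement of the bound.} We claim that, with an absolute
constant,
\begin{equation}\label{Fine}
 x_i\lesssim c_i^4a_i^*.
\end{equation}
Let $A$ be large. Write $u_{(i)}=u_i^{\mathrm{lo}}+u_i^{\mathrm{hi}}$, where
$u_i^{\mathrm{hi}}$ consists of the blocks of weight greater than $Ac_i^5$,
and put $y_i=\norm{u_i^{\mathrm{hi}}}_X$. Clearly
$\norm{u_i^{\mathrm{lo}}}_X\lesssim A^{1/2}c_i^{5/2}a_i$.

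Apply \eqref{Ell} to $u_i^{\mathrm{hi}}$, and estimate the last term by
duality and Lemma \ref{Level}. Take $K_*=1$ for the contribution of
$u_j^{\mathrm{lo}}$, and $K_*=A\min(c_i,c_j)^5$ for that of
$u_j^{\mathrm{hi}}$. By \eqref{Env},
$$
 y_i\lesssim\sum_j2^{-0.23|i-j|}
 \bigl(A^{1/2}c_j^{7/2}a_j+A^{-1/5}y_j\bigr).
$$
Fix $J$, multiply by $2^{-0.22|i-J|}$ and take the supremum over $i$, which is
finite by \eqref{Rough}. If $A$ is a sufficiently large absolute constant, the
terms $y_j$ are absorbed, and
$$
 y_J\lesssim\sup_j2^{-0.22|j-J|}c_j^{7/2}a_j\le c_J^4a_J^*.
$$
This proves \eqref{Fine}. Part (1) follows, because
$a_i^*\lesssim2^{\sigma i/2}(\norm{u}+\norm{F}_{Z^{-\sigma/2}})$,
$c_i^4\le C_\phi2^{8\eps i}$ and $8\eps<\sigma/2$.

\emph{Step 3: the flux.} Assume the hypotheses of (2), and let
$S_Ju=\sum_{i\le J}u_{(i)}$. The numbers $(\D u,S_Ju)$ and
$(\phi\beta S_Ju,S_Ju)$ are real. Hence Lemma \ref{Level} and \eqref{Fine}
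give
\begin{equation}\label{Flux}
\begin{aligned}
 |\im(F,S_Ju)|&=|\im(\phi\beta(u-S_Ju),S_Ju)|\\
 &\lesssim\sum_{i\le J<j}c_i2^{-0.24(j-i)}x_ix_j
 \lesssim c_J^9(a_J^*)^2.
\end{aligned}
\end{equation}
In the last step we used
$c_i^5c_j^4a_i^*a_j^*\le2^{(1/5+5\eta)(j-i)}c_J^9(a_J^*)^2$ for $i\le J<j$.

Since $u\in L^2$ and $F\in Z$, we have $a_J^*\to0$. By \eqref{Liminf}, the
right side of \eqref{Flux} tends to zero along a subsequence. Finally
$S_Ju\to u$ in $L^2\cap X^{-\sigma}$, which proves (2).
\end{proof}

\subsection{Second estimate for $\Phi$}
The truncated spinor satisfies
$$
 \D\psi^\lambda=\phi\beta\psi^\lambda-M\beta\psi^\lambda
 -i\delta_0(t)\psi_0+i\delta_\lambda(t)\psi(\lambda).
$$
Since $\int\ell^{-1-\sigma}d\tau\lesssim1$, we have
$\norm{\delta_\lambda(t)g(x)}_{Z^{-\sigma/2}}\lesssim\norm{g}_{L^2}$.
Proposition \ref{Lin}(1) therefore gives
\begin{equation}\label{Psi}
 \sup_{0<\lambda\le T}\norm{\psi^\lambda}_{X^{-\sigma}}<\infty.
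\end{equation}
For $u,v$ supported in $0\le t\le T$, we combine \eqref{B2} and \eqref{KG}
with $n^{7/15}\ell^{3/5}\le n^{2/3}\ell^{2/5}$ to get
\begin{equation}\label{Phi2}
 \norm{\G\ip{\beta u}{v}}_{Y^{7/15}}\lesssim
 \norm{u}_{X^{-\sigma}}\norm{v}_{X^{-\sigma}}.
\end{equation}
Thus $\Phi\in Y^{7/15}$, and so $\phi\in Y^{1/4}$.

\subsection{Estimate for the difference of two solutions}
Let $(\psi',\phi')$ be another solution with the same data, and put
$w=\psi-\psi'$. Constants may now depend on the two solutions. Suppose that
$w=0$ on $[0,t_0]$, where $0\le t_0<T$. For $0<\delta\le1$ set
$$
 t_1=\min(t_0+\delta,T),\qquad \E=\sup_{0\le t\le t_1}\norm{w(t)}_{L^2}.
$$
It suffices to show that $\E=0$ for some $\delta$ independent of $t_0$.

For $0<\lambda\le t_1$, the function
$\Phi_\lambda=\re\G\ip{\beta(\psi+\psi')^\lambda}{w^\lambda}$ equals
$\phi-\phi'$ for $0<t<\lambda$. Hence
$$
 \D w^\lambda=\phi\beta w^\lambda-M\beta w^\lambda
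 +\Phi_\lambda\beta(\psi')^\lambda+i\delta_\lambda(t)w(\lambda).
$$
By \eqref{Phi1}, \eqref{Psi} and \eqref{Phi2},
$$
 \norm{\Phi_\lambda}_{Y^{1/3}}
 \le\norm{\Phi_\lambda}_{Y^{1/5}}^{1/2}\norm{\Phi_\lambda}_{Y^{7/15}}^{1/2}
 \lesssim\delta^{1/4}\E^{1/2}\norm{w^\lambda}_{X^{-\sigma}}^{1/2}.
$$
Proposition \ref{Lin}(1) and \eqref{B1} give
$\norm{w^\lambda}_{X^{-\sigma}}\lesssim\E+\norm{\Phi_\lambda}_{Y^{1/3}}$. These
norms are finite by \eqref{Psi}, so uniformly in $\lambda\le t_1$,
\begin{equation}\label{Diff}
 \norm{w^\lambda}_{X^{-\sigma}}\lesssim\E,\qquad
 \norm{\Phi_\lambda}_{Y^{1/3}}\lesssim\delta^{1/4}\E.
\end{equation}

Let $\zeta\in C_c^\infty(-\infty,t_1)$ be nonincreasing on $[0,t_1]$, with
$\zeta(0)=1$. We apply Proposition \ref{Lin}(2) with
$$
 u=\zeta w^{t_1},\qquad F_1=-i\zeta'w^{t_1}-M\beta u,\qquad
 F_2=\zeta\Phi_{t_1}\beta(\psi')^{t_1}.
$$
The function
$\zeta^2w^{t_1}=-\int_0^{t_1}(\zeta^2)'(\lambda)w^\lambda\,d\lambda$ is an
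average of the $w^\lambda$. Thus \eqref{B1}, \eqref{Psi} and \eqref{Diff} give
$$
 -\int_0^{t_1}(\zeta^2)'(t)\norm{w(t)}_{L^2}^2\,dt
 \le2\bigl|\bigl(\Phi_{t_1}\beta(\psi')^{t_1},\zeta^2w^{t_1}\bigr)\bigr|
 \le C\delta^{1/4}\E^2,
$$
with $C$ independent of $\zeta$, $t_0$ and $\delta$. Let $-(\zeta^2)'$
concentrate at a Lebesgue point of $\norm{w(t)}_{L^2}^2$. By weak continuity,
$\E$ is the essential supremum of $\norm{w(t)}_{L^2}$ on $(0,t_1)$. Hence
$\E^2\le C\delta^{1/4}\E^2$, and $\E=0$ for small $\delta$. Theorem \ref{Thm1}
is proved.

\begin{remark}\label{Rem}
For each $s>0$, unconditional uniqueness holds at $(s,1/4-\eps)$ if $\eps$ is
small enough. Indeed, $\phi\in Y^{1/4}$ was used only to make the right side
of \eqref{Flux} small. In the last application we now have
$u,F_1\in L^2_tH^s_x$, in addition to $u\in X^{-\sigma}$ and
$F_2\in Z^\sigma$. At level $2^j$, either $|\xi|\ge2^{j/8}$ or
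$W\gtrsim2^{j/2}$. Hence $a_j^*\lesssim2^{-j\min(s/8,\sigma)}$, while
$c_j^9\lesssim2^{18\eps j}$.
\end{remark}

\section{Proof of non-uniqueness}

In this section $u,v,y$ denote the coordinates
$$u=\tfrac12(t+x_1),\qquad v=\tfrac12(t-x_1),\qquad y=x_2,$$
and $\eta$ is a frequency variable. For real $\Psi=(p,q)$, the spinor
$\psi=(p+iq,\,p-iq)^{\mathsf T}$ satisfies $\ip{\beta\psi}{\psi}=0$. With
$V=\phi-M$, the system \eqref{DKG} becomes
\begin{gather}
 \partial_u\partial_v\phi=H\phi,\qquad H:=\partial_y^2-m^2,\label{Free}\\
 \mathcal L\Psi:=\bigl(\partial_up-(\partial_y-V)q,\
 \partial_vq-(\partial_y+V)p\bigr)=0.\label{Real}
\end{gather}
The operator $\mathcal L$ is symmetric hyperbolic. Its zeroth order part is
skew-symmetric, so $V$ does not appear in the $L^2$ energy identity.

Choose a rational $\kappa>s$ and $\delta>0$ such that
\begin{equation}\label{Par}
 r+2\kappa+\tfrac32\delta<\tfrac14.
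\end{equation}
Let $S(y)=m^{-1}\sinh(my)$, or $S(y)=y$ if $m=0$, so that $HS=0$. Fix real
cutoffs $\chi\in C_c^\infty(-2,2)$ and $\varphi\in C_c^\infty(\frac12,2)$ with
$\chi=1$ on $[-1,1]$ and $\sum_{j\in\mathbb Z}\varphi(2^j\cdot)=1$ on
$(0,\infty)$. We write $O(u^\infty)$ for a function which, with all its
derivatives, is $O(u^k)$ for every $k$.

\subsection{The scalar field}

\begin{lemma}\label{Field}
For a dense set of real data in $H^r\times H^{r-1}$, the solution $\phi$ of
\eqref{Free} has the following properties.
\begin{enumerate}
\item It is smooth for $u>0$, and $|\nabla\phi|\lesssim u^{-3}$ for
$0<u\le T$, $|v|\le T$.
\item There is a real $V_1\in C^\infty(\R^3)$ such that on
$\Omega=\{0<u\le T,\ |v|\le T,\ |y|\le2u^{1/2}\}$,
$$V=u^{-1-2\kappa}S(y)+V_1(u,v,y)+O(u^\infty).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$, the oscillatory integral
$\int_0^\infty e^{iu\eta}\eta^{2\kappa}d\eta$ is a nonzero multiple of
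$u^{-1-2\kappa}$. Hence there is $c\in\C$ such that the functions
$$
 b_N(u)=\re\,c\int e^{iu\eta}\eta^{2\kappa}\varphi(\eta/N)\,d\eta,
 \qquad N\in2^{\mathbb Z},
$$
sum to $u^{-1-2\kappa}$ on $u>0$. For $N\ge1$ put $d_N=N^{-1/2+\delta}$,
$G_N=S(y)\chi(y/d_N)$ and
$$
 \phi_N=\re\,c\int e^{iu\eta}\eta^{2\kappa}\varphi(\eta/N)\,
 e^{-ivH/\eta}G_N\,d\eta.
$$
Each $\phi_N$ solves \eqref{Free}. We take
$\phi=\phi^{\mathrm{sm}}+\sum_{N\ge N_0}\phi_N$, where $\phi^{\mathrm{sm}}$ is
any real solution with $C_c^\infty$ data and $N_0$ is large.

\emph{Sobolev norms.} Let $\xi_2$ be dual to $y$. Then $\phi_N$ is the real
part of a superposition of plane waves
$e^{i(t\tau+x\cdot\xi)}$ with amplitude
$a(\eta,\xi_2)=\frac c{2\pi}\eta^{2\kappa}\varphi(\eta/N)\widehat{G_N}(\xi_2)$,
where
$$
 \tau+\xi_1=\eta,\qquad \tau-\xi_1=(\xi_2^2+m^2)/\eta.
$$
Here $\partial\xi_1/\partial\eta=\tau/\eta$ and
$1+|\xi|\approx\tau\gtrsim N$. Since $r<1/2$, Plancherel's theorem gives
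\begin{align*}
 \norm{\phi_N(t)}_{H^r}^2+\norm{\partial_t\phi_N(t)}_{H^{r-1}}^2
 &\lesssim\iint\tau^{2r-1}\eta\,|a|^2\,d\eta\,d\xi_2\\
 &\lesssim N^{2r+1+4\kappa}d_N^3=N^{2r+4\kappa+3\delta-1/2}.
\end{align*}
The exponent is negative by \eqref{Par}. Thus the series for
$(\phi,\partial_t\phi)$ converges in $H^r\times H^{r-1}$, uniformly in $t$.
Letting $N_0\to\infty$ shows that the resulting data are dense.

\emph{Pointwise bounds.} The functions $d_N^{-1}G_N(d_N\,\cdot)$ form a
bounded set in $C_c^\infty$. For $\eta\approx N$ it follows that
\begin{equation}\label{Sch}
 \norm{\partial_y^j(H/\eta)^ke^{-ivH/\eta}G_N}_{L^\infty_y}
 \lesssim_{j,k}d_N^{1-j}N^{-2\delta k}.
\end{equation}
On $e^{-ivH/\eta}$, the derivatives $\partial_v$ and $\eta\partial_\eta$ act
as $-iH/\eta$ and $ivH/\eta$. Integrating by parts in $\eta$, we find for
bounded $v$, all multi-indices $\gamma$ and all $k$ that
\begin{equation}\label{Decay}
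 |\partial^\gamma\phi_N|+|\partial^\gamma b_N|
 \lesssim N^{1+2\kappa+|\gamma|}(1+N|u|)^{-k}.
\end{equation}
This proves (1).

Next, $HG_N=0$ for $|y|\le d_N$. We expand $e^{-ivH/\eta}G_N$ in $v$ by
Taylor's formula to high order, and bound the remainder by \eqref{Sch}. For
bounded $v$ and all $\gamma,k$, this gives
$$
 |\partial^\gamma(\phi_N-b_NS)|\lesssim N^{-k}\qquad\text{if }|y|\le d_N.
$$
Consequently the function
$$
 V_1=\phi^{\mathrm{sm}}-M-\sum_{N<N_0}b_NS
 +\sum_{N\ge N_0}\chi(2y/d_N)(\phi_N-b_NS)
$$
is smooth. For $u>0$,
$$
 V-u^{-1-2\kappa}S-V_1
 =\sum_{N\ge N_0}\bigl(1-\chi(2y/d_N)\bigr)(\phi_N-b_NS).
$$
On $\Omega$, only terms with $d_N\le4u^{1/2}$ contribute, and for these
$Nu\gtrsim N^{2\delta}$. By \eqref{Decay} they are $O(N^{-k})$ for all $k$,
with all derivatives. Since also $N\gtrsim1/u$, their sum is $O(u^\infty)$.
\end{proof}

\subsection{An approximate solution}
Fix $\phi$ as in Lemma \ref{Field} and a real $f\in C_c^\infty(0,T)$. For
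$u>0$ set
$$
 \mu=u^{1/2+\kappa},\qquad z=y/\mu,\qquad
 p=\mu^{-1/2}P(u,v,z),\qquad q=\mu^{1/2}u^{-1}Q(u,v,z).
$$
Put $U=\mu V$ and $\mathcal A=(\frac12+\kappa)(z\partial_z+\frac12)$. Then
\eqref{Real} reads
\begin{equation}\label{Resc}
 (u\partial_u-\mathcal A)P=(\partial_z-U)Q,\qquad
 u^{2\kappa}\partial_vQ=(\partial_z+U)P.
\end{equation}

Let $h=u^{1/\nu}$, where the positive integer $\nu$ is chosen so that
$2\kappa\nu$ and $(\frac12+\kappa)\nu$ are integers. On $\Omega$ we have
$U=\mu^{-1}S(\mu z)+\mu V_1(u,v,\mu z)+O(u^\infty)$. Taylor's formula gives
$$U\sim z+\sum_{j\ge1}h^jU_j(v,z),$$
where each $U_j$ is a polynomial in $z$ with real coefficients smooth in $v$.
The remainder after the term of order $k$ is
$O(h^{k+1}(1+|z|)^{C_k})$, and so are its images under $u\partial_u$,
$\partial_v$ and $\partial_z$.

We substitute $P=\sum_{k\ge0}h^kP_k(v,z)$ and $Q=\sum_{k\ge0}h^kQ_k(v,z)$ into
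\eqref{Resc}. With terms of negative index set to zero, this gives
\begin{align}
 (\partial_z+z)P_k&=\partial_vQ_{k-2\kappa\nu}-\sum_{j\ge1}U_jP_{k-j},
 \label{R1}\\
 (\partial_z-z)Q_k&=\Bigl(\frac k\nu-\mathcal A\Bigr)P_k
 +\sum_{j\ge1}U_jQ_{k-j}.\label{R2}
\end{align}
Let $g=e^{-z^2/2}$. Let $\mathcal P$ be the space of products of $g$ with
polynomials in $z$ whose coefficients are real smooth functions of $v$
supported in $\supp f$. By expansion in Hermite functions:
\begin{itemize}
\item $\partial_z+z$ maps $\mathcal P$ onto itself and annihilates $g$;
\item $\partial_z-z$ maps $\mathcal P$ onto the set of its elements which are
orthogonal to $g$ in $L^2_z$ for every $v$.
\end{itemize}
Moreover $\mathcal Ag\perp g$, because $\mathcal A$ is skew-symmetric.

Take $P_0=f(v)g$. Then \eqref{R1} holds for $k=0$, and \eqref{R2} has a
solution $Q_0\in\mathcal P$. For $k\ge1$, equation \eqref{R1} determines
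$P_k\in\mathcal P$ up to a term $f_k(v)g$. This term changes the inner product
of $g$ with the right side of \eqref{R2} by $\sqrt\pi(k/\nu)f_k$. We choose
$f_k$ so that the inner product vanishes, and then solve for
$Q_k\in\mathcal P$.

Truncate both series at a large order, multiply the resulting pair $(p,q)$ by
$\chi(y/u^{1/2})$, and extend by zero to $u\le0$. Call the result
$\Psi^{\mathrm{app}}$. For $0\le t\le T$ it vanishes outside
$\Omega\cap\{v\in\supp f\}$. Derivatives of the cutoff are supported where
$|z|\ge u^{-\kappa}$, so they contribute $O(u^\infty)$. If the order of
truncation is large enough, then for $u>0$ and $0\le t\le T$,
\begin{equation}\label{Err}
 R:=\mathcal L\Psi^{\mathrm{app}}\quad\text{satisfies}\quad
 |R|+|\nabla R|\lesssim u^{10}.
\end{equation}

The components of $\Psi^{\mathrm{app}}$ satisfy $\int p^2dy\lesssim1$ and
$\int q^2dy\lesssim u^{2\kappa-1}$, and a derivative costs at most a factor
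$u^{-1}$. Therefore the smooth function $\varphi(2^ju)\Psi^{\mathrm{app}}$ has
norm $O(2^{-j\kappa})$ in $C([0,T];L^2)$ and $O(2^{j(1-\kappa)})$ in
$C([0,T];H^1)$. Since $s<\kappa$, we can interpolate and sum over
$2^{-j}\le2T$ to get
$$\Psi^{\mathrm{app}}\in C([0,T];H^s).$$

\subsection{The exact solution}
For $2^{-j}\le2T$, solve
$$\mathcal L\Psi_j=-\varphi(2^ju)R,\qquad \Psi_j\vert_{t=0}=0$$
on $[0,T]$. The causal future of the source lies in
$\{u\ge2^{-j-1},\ v\ge0\}$. There $V$ is smooth, and
$|\nabla V|\lesssim2^{3j}$ for $t\le T$. By finite speed of propagation there
is a smooth real solution supported in that set. The energy inequalities for
$\Psi_j$ and $\nabla\Psi_j$, together with \eqref{Err}, give
$$
 \norm{\Psi_j(t)}_{L^2}\lesssim2^{-10j},\qquad
 \norm{\nabla\Psi_j(t)}_{L^2}\lesssim2^{-7j}.
$$
Hence $\Psi^{\mathrm{cor}}=\sum_j\Psi_j$ belongs to $C([0,T];H^1)$, and
\begin{equation}\label{Flat}
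 \norm{\Psi^{\mathrm{cor}}(t)}_{L^2(\{u\le2\lambda\})}\lesssim\lambda^{10}
 \qquad(0<\lambda<1).
\end{equation}
The sum $\Psi=(p,q)=\Psi^{\mathrm{app}}+\Psi^{\mathrm{cor}}$ lies in
$C([0,T];H^s)$ and has bounded support. It vanishes near $t=0$ and for $u<0$,
and it solves \eqref{Real} for $u>0$.

It remains to verify the equation across $u=0$. Let $\zeta$ be smooth, with
$\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$, and put
$\zeta_\lambda=\zeta(u/\lambda)$. Then
\begin{equation}\label{Cut}
 \mathcal L(\zeta_\lambda\Psi)=(p\,\partial_u\zeta_\lambda,\,0).
\end{equation}
The first component of $\Psi^{\mathrm{app}}$ has $L^1_y$ norm $O(\mu^{1/2})$.
By this and \eqref{Flat}, the right side of \eqref{Cut} tends to zero in $L^1$
as $\lambda\to0$. Since $V\Psi\in L^1$, we conclude that $\mathcal L\Psi=0$ in
the sense of distributions.

The energy identity for \eqref{Cut} is
$$
 \frac d{dt}\norm{\zeta_\lambda\Psi(t)}_{L^2}^2
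 =\int p^2\,\partial_u(\zeta_\lambda^2)\,dx.
$$
At fixed $t$ we have $dx=2\,du\,dy$ and $v=t-u$. By \eqref{Flat} and the
choice of $P_0$, the right side converges uniformly to $2\sqrt\pi f(t)^2$.
Thus $\norm{\psi(t)}_{L^2}^2=4\sqrt\pi\int_0^tf^2$. Multiplying $\psi$ by a
constant proves part (1) of Theorem \ref{Thm2}.

\subsection{Solutions with conserved charge}
Take the solution $(\psi,\phi)$ above for a nonzero $f$ with $f(T-t)=f(t)$.
Multiply $(\phi_0,\phi_1)$ by a smooth compactly supported cutoff equal to $1$
on a large disc. By finite speed of propagation this does not change $\phi$ on
the support of $\psi$. We may therefore assume that both fields have bounded
support in $[0,T]\times\R^2$. Set
$$
 \psi^*(t,x)=\alpha^2\psi(T-t,x_1-a,-x_2),\qquad
 \phi^*(t,x)=\phi(T-t,x_1-a,-x_2).
$$
Since $\alpha^2$ anticommutes with $\alpha^1$ and $\beta$, we have
$\ip{\beta\psi^*}{\psi^*}=0$, and $(\psi^*,\phi^*)$ also solves \eqref{DKG}.
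For large $a$ the two solutions have disjoint supports. Hence
$$(e^{i\theta}\psi+\psi^*,\ \phi+\phi^*),\qquad 0\le\theta<2\pi,$$
are distinct solutions in the class \eqref{Class} with the same data. Each has
charge $\int_0^tf^2+\int_0^{T-t}f^2=\int_0^Tf^2$. This proves part (2) of
Theorem \ref{Thm2}.

\end{document}
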